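\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A Short Proof of the Phase Group Theorem]{A Short Proof of the Phase Group Theorem for Bimodule Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Jiang, Liu and Wu proved that the unimodular eigenvalues of a relatively irreducible bimodule quantum channel form a finite cyclic group, and that its eigenspaces categorify this group.
In this paper, we derive their theorem directly from the Pimsner-Popa inequality, without the Jones tower, Fourier multipliers, traces or any earlier Perron-Frobenius theorem.
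The proof applies to factors of every type and bounds the order of the group by the index.
\end{abstract}

\section{Introduction}

A quantum channel on a von Neumann algebra $\M$ is a normal unital completely positive map $\Phi:\M\to\M$.
It is a bimodule quantum channel for a unital inclusion $\N\subseteq\M$ if $\Phi(axb)=a\Phi(x)b$ for $a,b\in\N$ and $x\in\M$.
Evans and H{\o}egh-Krohn \cite{EH78} described the unimodular eigenvalues of an irreducible channel in finite dimensions.
Huang, Jiang, Liu and Wu \cite{HJLW} extended this description to bimodule channels, and we give a short proof of their result.

Following \cite{HJLW}, we call $\Phi$ \emph{relatively irreducible} if every projection $p\in\M$ with $\Phi(p)\leq cp$ for some $c>0$ lies in $\N$.
The inclusion has \emph{finite index} if there are a normal conditional expectation $E:\M\to\N$ and $\lambda>0$ satisfying the Pimsner-Popa inequality \cite{PP86}
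\begin{equation}\label{eq:PP}
\lambda x\leq E(x),\qquad x\in\M^+.
\end{equation}
For $|\alpha|=1$, put
\[
H_\alpha=\{x\in\M:\Phi(x)=\alpha x\},\qquad \Gamma=\{\alpha\in U(1):H_\alpha\neq0\}.
\]

\begin{theorem}[See Theorems \ref{thm:group} and \ref{thm:category}]\label{thm:main}
Suppose $\N\subseteq\M$ has finite index, $\N$ is a factor, and $\Phi$ is a relatively irreducible bimodule quantum channel.
Then the following statements hold.
\begin{enumerate}[(i)]
\item $\Gamma$ is a finite cyclic group, and $|\Gamma|\leq\lambda^{-1}$.
\item $H_1=\N$, and for each $\alpha\in\Gamma$ there is a unitary $u_\alpha$ such that $H_\alpha=u_\alpha\N=\N u_\alpha$.
\item The $H_\alpha$, $\alpha\in\Gamma$, are invertible $\N$-$\N$-bimodules of quantum dimension $1$.
They form a unitary fusion category which categorifies $\Gamma$.
\end{enumerate}
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{HJLW} and their detailed forms, Theorems 3.19 and 5.10.
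The proofs there are for finite von Neumann algebras, an assumption we do not need.
The bound in (i) is not stated there.

The proof in \cite{HJLW} passes to the Jones tower $\N\subseteq\M\subseteq\M_1\subseteq\M_2$.
It represents $\Phi$ by a Fourier multiplier, shows that the multiplier is positive, and derives commutation relations for its square root.
An invariant state comes from the theorem of Evans and H{\o}egh-Krohn on $\N'\cap\M$, and $\Gamma$ is finite because $\N'\cap\M_1$ is finite-dimensional.
Wu and Zhao \cite[Theorem 4.22]{WZ25} give a variant in the same framework.
We know of no other proof.

Our proof stays with $\M$ and uses finite index only through one observation: all powers of $\Phi$ are dominated by $\lambda^{-1}E$.
Applied to an average of the powers, this gives a faithful invariant map.
Applied to the orbit of a state, it bounds the order of an eigenvalue.
A single comparison of two projections then produces the unitaries.

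The other ingredients are classical.
The use of the Schwarz inequality to multiply eigenvectors goes back to \cite{Cho74,EH78,AH78}; see also \cite{Gro86}.
The argument with the support of an invariant state is familiar from quantum Markov semigroups \cite{FR02}.
The $2\times2$ matrix trick is due to Connes \cite{Con73}.
Completely positive versions of the domination by $E$ appear in \cite[\S2.4]{HJLW} and \cite{Zha23}.
Our contribution is to use this domination, in Lemmas \ref{lem:mean} and \ref{lem:order}, in place of the subfactor machinery.

In \S\ref{sec:channels}, we prove these two lemmas.
In \S\ref{sec:eigenspaces}, we prove Theorem \ref{thm:main}.
In \S\ref{sec:irreducible}, we deduce the corresponding result for arbitrary bimodule channels on irreducible subfactors.

\section{Bimodule Quantum Channels}\label{sec:channels}

Throughout, $\N\subseteq\M$ satisfies \eqref{eq:PP} and $\Phi$ is a bimodule quantum channel.
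Besides the Kadison-Schwarz inequality $\Phi(x)^*\Phi(x)\leq\Phi(x^*x)$, we use the following textbook facts \cite{KR}.
\begin{enumerate}[(a)]
\item For a normal positive map $F$ on $\M$, there is a projection $q\in\M$ such that $x\in\M^+$ satisfies $F(x)=0$ if and only if $x=qxq$.
(The projection $\one-q$ is the join of the supports of $\varphi\circ F$ over all normal states $\varphi$.)
\item Each point of the spectrum of $v\in\M$ equals $\psi(v)$ for some state $\psi$, not necessarily normal.
In the universal representation, $\M$ generates the von Neumann algebra $\M^{**}$, all states of $\M$ are vector states, and positive functionals on $\M$ extend uniquely to normal positive functionals on $\M^{**}$.
\item Any two projections $e,f$ in a factor satisfy $e\precsim f$ or $f\precsim e$.
If both hold, then $e\sim f$.
\end{enumerate}

Since $\Phi$ fixes $\N$ pointwise, applying $\Phi^k$ to \eqref{eq:PP} gives
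\begin{equation}\label{eq:dom}
\lambda\Phi^k(x)\leq E(x),\qquad x\in\M^+,\ k\geq0.
\end{equation}

\begin{lemma}\label{lem:mean}
Suppose $\Phi$ is relatively irreducible.
Then there is a faithful positive map $F:\M\to\M$ with $F\Phi=F$.
\end{lemma}

\begin{proof}
Take the ultraweak limit along a free ultrafilter $\omega$,
\[
F(x)=\lim_{n\to\omega}\frac1n\sum_{k=0}^{n-1}\Phi^k(x).
\]
Then $F$ is a unital positive bimodule map and $F\Phi=F$.
By \eqref{eq:dom}, $0\leq F(x)\leq\lambda^{-1}E(x)$ for $x\geq0$.
So $F$ is normal, because $E$ is.
Let $q$ be as in (a).
From $F(\Phi(q))=F(q)=0$ we get $\Phi(q)=q\Phi(q)q\leq q$.
Hence $q\in\N$, and $q=F(q)=0$.
\end{proof}

\begin{lemma}\label{lem:order}
Suppose $H_\alpha$ contains an isometry $v$.
Then $\alpha$ is a root of unity of order at most $\lambda^{-1}$.
\end{lemma}

\begin{proof}
An isometry has spectral radius $1$.
After multiplying $v$ by a unimodular scalar, we may therefore choose a state $\psi$ with $\psi(v)=1$, by (b).
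Suppose $1,\alpha,\dots,\alpha^{n-1}$ are distinct.
In the universal representation, let $p_k\in\M^{**}$ be the projection onto $\ker(v-\alpha^k)$, for $0\leq k<n$.
These projections are mutually orthogonal, since $v$ is an isometry.

Let $\xi_k$ be a unit vector representing the state $\psi\Phi^k$.
Then $\langle v\xi_k,\xi_k\rangle=\psi(\Phi^k(v))=\alpha^k$, which forces $v\xi_k=\alpha^k\xi_k$.
Thus $(\psi\Phi^k)(p_k)=1$.
By \eqref{eq:dom}, $\lambda\psi\Phi^k\leq\psi E$ on $\M$, hence on $\M^{**}$.
Therefore
\[
n\lambda=\sum_{k=0}^{n-1}\lambda(\psi\Phi^k)(p_k)\leq(\psi E)\Big(\sum_{k=0}^{n-1}p_k\Big)\leq1.\qedhere
\]
\end{proof}

\section{Eigenspaces and the Phase Group}\label{sec:eigenspaces}

\subsection{The phase group}
Each $H_\alpha$ is ultraweakly closed, and $H_\alpha^*=H_{\overline\alpha}$.
We first multiply the eigenspaces.

\begin{lemma}\label{lem:product}
Suppose $\Phi$ is relatively irreducible.
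Then $H_\alpha H_\beta\subseteq H_{\alpha\beta}$ for all $\alpha,\beta\in U(1)$, and $H_1=\N$.
\end{lemma}

\begin{proof}
The sesquilinear map $D(y,x)=\Phi(y^*x)-\Phi(y)^*\Phi(x)$ satisfies $D(x,x)\geq0$.
For $x\in H_\beta$, the map $F$ of Lemma \ref{lem:mean} annihilates $D(x,x)=\Phi(x^*x)-x^*x$, so $D(x,x)=0$.
The Cauchy-Schwarz inequality, applied to $\varphi\circ D$ for each state $\varphi$, gives $D(y,x)=0$ for all $y$.
That is,
\begin{equation}\label{eq:mult}
\Phi(yx)=\beta\,\Phi(y)x,\qquad y\in\M,\ x\in H_\beta.
\end{equation}
This proves the inclusion.
In particular, $H_1$ is a von Neumann algebra containing $\N$.
Its projections lie in $\N$ by relative irreducibility, so $H_1=\N$.
\end{proof}

\begin{theorem}\label{thm:group}
Suppose $\N$ is a factor and $\Phi$ is relatively irreducible.
Then for each $\alpha\in\Gamma$ there is a unitary $u_\alpha$ with $H_\alpha=u_\alpha\N=\N u_\alpha$.
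Moreover, $\Gamma$ is a cyclic group of order at most $\lambda^{-1}$.
\end{theorem}

\begin{proof}
Fix $\alpha\in\Gamma$.
By Lemma \ref{lem:product},
\[
\cL=\begin{pmatrix}\N&H_\alpha\\ H_{\overline\alpha}&\N\end{pmatrix}\subseteq M_2(\M)
\]
is a von Neumann algebra.
Let $e=\operatorname{diag}(\one,0)$ and $f=\operatorname{diag}(0,\one)$.
A central element of $\cL$ commutes with $e$, so it is diagonal.
Its two entries are scalars because $\N$ is a factor, and they agree because $H_\alpha\neq0$.
Thus $\cL$ is a factor.

In $\cL$, the relation $f\precsim e$ says that $H_\alpha$ contains an isometry, and $e\precsim f$ says that $H_{\overline\alpha}$ does.
By (c), there is an isometry $v\in H_\beta$ for some $\beta\in\{\alpha,\overline\alpha\}$.
By Lemma \ref{lem:order}, $\beta$ has finite order $n\leq\lambda^{-1}$, and then $v^{n-1}$ is an isometry in $H_{\overline\beta}$.
So both relations hold and $e\sim f$, which says that $H_\alpha$ contains a unitary $u_\alpha$.
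Since $u_\alpha^*H_\alpha$ and $H_\alpha u_\alpha^*$ lie in $H_1=\N$, we have $H_\alpha=u_\alpha\N=\N u_\alpha$.

For $\alpha,\gamma\in\Gamma$, we have $0\neq u_\alpha u_\gamma^*\in H_{\alpha\overline\gamma}$, so $\Gamma$ is a subgroup of $U(1)$.
All its elements have order at most $\lambda^{-1}$.
Hence it is finite, therefore cyclic, and $|\Gamma|\leq\lambda^{-1}$.
\end{proof}

\begin{remark}
The bound is attained by the cyclic shift on $\M=\C^n$, with $\N=\C\one$ and $\lambda=1/n$.
For $\N=\C\one$ and any finite-dimensional $\M$, every faithful state satisfies \eqref{eq:PP} for some $\lambda>0$.
So the argument also reproves the theorem of \cite{EH78} for quantum channels.
\end{remark}

\subsection{The fusion category}
We regard $H_\alpha$ as a Hilbert $\N$-$\N$-bimodule with the $\N$-valued inner product $x^*y$.
The associated Hilbert space bimodule is $H_\alpha\otimes_\N L^2(\N)$.
In the tracial case, this is the closure of $H_\alpha$ in $L^2(\M)$.
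Let $\mathcal{C}$ be the category of finite direct sums of the $H_\alpha$, $\alpha\in\Gamma$, graded by the eigenvalue.
Its morphisms are the bimodule maps that preserve the grading, that is, intertwine $\Phi$.

\begin{theorem}\label{thm:category}
Suppose $\N$ is a factor and $\Phi$ is relatively irreducible.
Then each $H_\alpha$, $\alpha\in\Gamma$, is invertible and has quantum dimension $1$.
Under $\otimes_\N$, the category $\mathcal{C}$ is a unitary fusion category, equivalent to the category of finite-dimensional $\Gamma$-graded Hilbert spaces with trivial associator.
\end{theorem}

\begin{proof}
The bimodule map
\[
H_\alpha\otimes_\N H_\beta\to H_{\alpha\beta},\qquad x\otimes y\mapsto xy,
\]
preserves inner products, because $y^*(x^*x')y'=(xy)^*(x'y')$.
It is onto, because $u_\alpha H_\beta=H_{\alpha\beta}$.
Hence $H_\alpha$ is invertible with inverse $H_{\overline\alpha}$, and so has quantum dimension $1$.

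If $T:H_\alpha\to H_\beta$ is a bimodule map, then $T(x)=T(u_\alpha u_\alpha^*x)=tx$, where $t=T(u_\alpha)u_\alpha^*$.
Left $\N$-linearity gives
\begin{equation}\label{eq:hom}
t\in\N'\cap H_{\beta\overline\alpha}.
\end{equation}
For $\alpha=\beta$, this makes $t$ a scalar.
So $(V_\alpha)_{\alpha\in\Gamma}\mapsto\bigoplus_\alpha V_\alpha\otimes H_\alpha$ is a $*$-equivalence from finite-dimensional graded Hilbert spaces to $\mathcal{C}$.
The unitaries $x\otimes y\mapsto xy$ make it a tensor equivalence, since multiplication in $\M$ is associative.
\end{proof}

\begin{remark}
If all bimodule maps are allowed as morphisms, the $H_\alpha$ still form a unitary fusion category, since they are simple and closed under tensor products and duals.
Some of them may then become isomorphic, as happens for $\N=\C\one$.
By \eqref{eq:hom}, the two categories coincide when $\N'\cap\M=\C\one$.
\end{remark}

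\section{Irreducible Subfactors}\label{sec:irreducible}

For irreducible subfactors, no irreducibility assumption on $\Phi$ is needed.
The type II$_1$ case is in \cite[Corollary 3.12 and Remark 4.6]{HJLW}.

\begin{corollary}
Suppose $\N\subseteq\M$ has finite index, $\N'\cap\M=\C\one$, and $\Phi$ is any bimodule quantum channel.
Then $\cP=H_1$ is an intermediate subfactor, and $\Phi$ is a relatively irreducible $\cP$-$\cP$-bimodule channel.
The conclusions of Theorem \ref{thm:main} hold with $\cP$ in place of $\N$.
\end{corollary}

\begin{proof}
Define $F$ and $q$ as in the proof of Lemma \ref{lem:mean}.
For each unitary $w\in\N$, we have $F(wqw^*)=wF(q)w^*=0$, so $wqw^*\leq q$.
Hence $q\in\N'\cap\M=\C\one$, and $q=0$ because $F$ is unital.
Thus $F$ is faithful, and \eqref{eq:mult} follows as before.
Consequently $\cP$ is a von Neumann algebra and $\Phi$ is a $\cP$-$\cP$-bimodule map.
The center of $\cP$ lies in $\N'\cap\M$, so $\cP$ is a factor.

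If a projection $p$ satisfies $\Phi(p)\leq cp$, then $\Phi(p)=p\Phi(p)p\leq p$.
Since $F(p-\Phi(p))=0$, we get $p\in\cP$.
Finally, Lemma \ref{lem:order} still applies with the same $E$ and $\lambda$.
So the proofs of Theorems \ref{thm:group} and \ref{thm:category} hold verbatim for $\cP$.
\end{proof}

\begin{remark}
We neither use nor reprove the separate planar algebra statement \cite[Theorem 1.3]{HJLW}.
It asserts that the biprojection generated by a positive $2$-box $x$ is a sum of shifts of the biprojection generated by $x*\overline{x}$, and that these shifts form a group under convolution.
In that form it needs a correction.
In the group planar algebra of $S_3$, let $x$ be the indicator function of $Kg$, where $K=\langle(12)\rangle$ and $g=(13)$.
The two biprojections correspond to $S_3$ and $K$, and the cosets of $K$ do not form a group because $K$ is not normal.
This does not affect Theorem \ref{thm:main}.
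\end{remark}

\end{document}
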